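# Exact convergence criteria for products, powers and words of permutations in the permuton limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorski proved that $\sigma_N\to P$ and $\tau_N\to Q$ imply $\sigma_N\tau_N\to PQ$ when $P$, or the transpose of $Q$, is the graph of a function. We replace this sufficient condition by a necessary and sufficient one. We do so for products of any length, for powers, and for every word in a free group, and we determine all possible limits when the condition fails. We also characterize the random permutations that compose correctly with every independent sequence, which answers questions of Jin and Gorski. Finally, we show that products of independent Brownian separable permutons converge to the uniform permuton almost surely and exponentially fast.

## 1. Introduction

Let $I=[0,1]$, let $\lambda$ be Lebesgue measure on $I$, and let $U=\lambda\otimes\lambda$. A *permuton* is a probability measure $P$ on $I^2$ with both marginals $\lambda$. Permutons carry the weak topology.

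Write $P(x,\cdot)$ for the conditional law of the second coordinate given the first, $P(x,\psi)$ for the integral of $\psi$ against this law, and $P^\dagger$ for the transpose. The *Markov product* [DNO, G] is defined by
$$(PQ)(x,\cdot)=\int P(y,\cdot)\,Q(x,dy).$$
A measure-preserving map $F$ gives the permuton $\mathrm{gr}(F)$ with kernel $\delta_{F(x)}$. We call such permutons *graphs*.

A permutation $\sigma\in S_N$ has the usual permuton $[\sigma]$, uniform on $N$ squares of side $1/N$. One has $[\sigma\tau]=[\sigma][\tau]$ and $[\sigma^{-1}]=[\sigma]^\dagger$. Permutations with subscript $N$ lie in $S_N$, and $N\to\infty$, possibly along a subsequence. We write $\sigma_N\to P$ for $[\sigma_N]\to P$. Every permuton is such a limit along all $N$ [HKMRS, Lemma 4.2].

### 1.1 Previous results

Gorski [G, Theorem 1.1] proved that $\sigma_N\to P$ and $\tau_N\to Q$ imply $\sigma_N\tau_N\to PQ$ if $P$ or $Q^\dagger$ is a graph. He iterated this to longer products and showed that the implication fails for $P=Q=U$.

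In copula theory, Dall'Aglio described the possible laws of $(X,Z)$ given those of $(X,Y)$ and $(Y,Z)$; see [DKQ, Section 4]. The two-factor case of Theorem 1(a) below can also be derived from that description. It does not cover longer products or repeated factors.

For independent random factors, Jin [J] proved convergence to the Markov product for two Mallows permutations and asked under what general condition this holds. Gorski [G, Section 11] conjectured that independence and a variance lower bound, or a similar nondegeneracy condition, should suffice. He singled out permutations sampled from permutons as an open case.

For independent Brownian separable permutons, Gorski [G, Theorem 1.3] proved $\mathbb E[P_1\cdots P_k]\to U$. He asked whether $P_1\cdots P_k\to U$ in probability or almost surely. Convergence results for a different model, compositions of random interval exchanges, appear in [IET]. See [BFW] for a recent survey of permutons.

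### 1.2 Products and powers

**Theorem 1.** *Let $P_1,\dots,P_k$ be permutons, and consider the following condition.*

> **(D)** *For each $1\le j<k$ and almost every $x$, at least one of $(P_j\cdots P_1)^\dagger(x,\cdot)$ and $(P_k\cdots P_{j+1})(x,\cdot)$ is a point mass.*

*(a) We have $\sigma_{k,N}\cdots\sigma_{1,N}\to P_k\cdots P_1$ for all sequences $\sigma_{j,N}\to P_j$ if and only if (D) holds.*

*(b) We have $\sigma_N^k\to P^k$ for every sequence $\sigma_N\to P$ if and only if (D) holds with $P_1=\dots=P_k=P$.*

For $k=2$, Gorski's hypothesis is the case in which the same alternative holds for almost every $x$. Condition (D) is strictly weaker. For example, let $P_1$ be the identity on the first half of $I$ and uniform on the second half, and let $P_2$ do the opposite.

### 1.3 Arbitrary words

Let $\mathbb F$ be the free group on $a_1,\dots,a_d$, with identity $e$. A *letter* is a generator or its inverse. Given permutons $\mathbf P=(P_{a_1},\dots,P_{a_d})$, put $P_{a_i^{-1}}=P_{a_i}^\dagger$. For a reduced word $g=s_m\cdots s_1$, put $P_g=P_{s_m}\cdots P_{s_1}$.

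Fix a reduced word $w=s_k\cdots s_1$ with $k\ge1$. We call $w$ *stable at* $\mathbf P$ if $w(\boldsymbol\sigma_N)\to P_w$ for every sequence of tuples $\boldsymbol\sigma_N\in S_N^d$ converging to $\mathbf P$.

The Cayley tree of $\mathbb F$ joins $g$ to $sg$ for each letter $s$. Right multiplications are automorphisms of this tree. A *gluing* is a law of $I$-valued labels $(X_g)_{g\in\mathbb F}$ with $(X_g,X_{sg})\sim P_s$ for all $g$ and $s$. It is *invariant* if the law of $(X_{gh})_g$ does not depend on $h$. The *Markov gluing* $M$ takes $X_e\sim\lambda$ and generates the other labels outward using the kernels $P_s$.

For $1\le j<k$, let
$$u_j=(s_j\cdots s_1)^{-1},\qquad v_j=s_k\cdots s_{j+1}.$$
Define a random signed measure on $I^2$ by
$$\Xi_w=\sum_{j=1}^{k-1}\bigl(\delta_{X_{u_j}}-P_{u_j}(X_e,\cdot)\bigr)\otimes\bigl(\delta_{X_{v_j}}-P_{v_j}(X_e,\cdot)\bigr).$$
The unordered pairs $\{s_j^{-1},s_{j+1}\}$ are the *turns* of $w$.

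**Theorem 2.**

*(a) The possible limits of $w(\boldsymbol\sigma_N)$ with $\boldsymbol\sigma_N\to\mathbf P$ are exactly the laws of $(X_e,X_w)$ under invariant gluings. They form a compact convex set $\mathcal L_w(\mathbf P)$ containing $P_w$.*

*(b) The following are equivalent:*

1. *$w$ is stable at $\mathbf P$;*
2. *the map $\mathbf Q\mapsto Q_w$ on tuples of permutons is continuous at $\mathbf P$;*
3. *$\Xi_w=0$ almost surely under $M$.*

*(c) Condition (D) for $P_{s_1},\dots,P_{s_k}$ implies stability. The converse holds if the turns of $w$ are distinct, as for $aba^{-1}$ and $aba^{-1}b^{-1}$, and also if $w$ is a power of a letter. The converse fails for $w=ba^3b^{-1}$.*

Theorem 1 is a special case of (c). The last assertion shows that cancellation between the terms of $\Xi_w$ does occur, so (D) is not the right criterion for general words.

### 1.4 Independent factors

Suppose that random permutations $\sigma_N$ converge in probability to a deterministic permuton $P$. Let $\sigma_N'$ be an independent copy of $\sigma_N$, and put
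$$D_N=\frac1{N^2}\sum_{i=1}^N|\sigma_N(i)-\sigma'_N(i)|,\qquad \kappa(P)=\iiint|z-z'|\,P(y,dz)P(y,dz')\,dy .$$
Thus $D_N$ is the normalized Spearman footrule distance between the two copies.

**Theorem 3.** *One always has $\limsup\mathbb E D_N\le\kappa(P)$. The following are equivalent:*

1. *for every permuton $Q$ and every $\tau_N$ independent of $\sigma_N$ with $\tau_N\to Q$ in probability, $\sigma_N\tau_N\to PQ$ in probability;*
2. *$\sigma_N(\sigma_N')^{-1}\to PP^\dagger$ in probability;*
3. *$\mathbb P(D_N\le\kappa(P)-\varepsilon)\to0$ for every $\varepsilon>0$.*

*These conditions hold in each of the following cases.*

*(a) The permutation $\sigma_N$ is induced by $N$ independent points of an arbitrary permuton $P$.*

*(b) We have $\sigma_N\to P$ in probability and $\mathbb P(\sigma_N=\sigma)\propto\exp(N\Phi([\sigma])+o(N))$, uniformly in $\sigma$, for a continuous function $\Phi$ on permutons.*

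Taking inverses gives the corresponding statement for the right factor.

For deterministic $\sigma_N$ we have $D_N=0$, so condition 3 says that $P$ is a graph. Gorski's theorem is therefore the deterministic case of Theorem 3. Condition 3 is the sharp form of his conjectured variance bound, and Example 8 shows that a merely positive bound is not enough. Case (a) settles his conjecture on sampled permutations.

Case (b) includes Mallows permutations with $N(1-q_N)\to\beta\in\mathbb R$, which converge by Starr's theorem [S]. So in Jin's theorem, either factor may be replaced by any independent convergent sequence.

### 1.5 Almost sure mixing

Let $d_\infty$ be the uniform distance between the distribution functions of two permutons. It metrizes their topology.

**Theorem 4.** *Let $P_1,P_2,\dots$ be independent Brownian separable permutons with parameter $p\in(0,1)$. There is $\eta=\eta(p)<1$ such that*
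$$\mathbb E\,d_\infty(P_1\cdots P_k,U)\le3\eta^k\qquad(k\ge1).$$
*In particular, $P_1\cdots P_k\to U$ almost surely and exponentially fast.*

## 2. The set of limits

For $\sigma\in S_N$, put $\bar\sigma(y)=\sigma(\lceil Ny\rceil)/N$. Testing against continuous functions, which are dense in $L^2$, gives
$$\sigma_N\to P\quad\Longrightarrow\quad \psi\circ\bar\sigma_N\to P(\cdot,\psi)\ \text{ weakly in }L^2(I)\quad\text{for all }\psi\in C(I).\tag{1}$$

**Assembling blocks.** Partition the edges of the Cayley tree into subtrees, called *blocks*. Give each block a law on the labels of its vertices, with the prescribed edge marginals. Label a chosen root uniformly. Then move outward, sampling each block from its law conditioned on the label of its vertex nearest the root, with fresh randomness. The result is a gluing with the given block laws.

This gluing does not depend on the root. Indeed, moving the root across an edge only changes the order in which the block containing that edge is sampled. Taking all blocks to be single edges gives $M$. Hence $M$ is invariant, and $(X_e,X_w)\sim P_w$ under $M$.

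**Proof of Theorem 2(a).** Suppose $\boldsymbol\sigma_N\to\mathbf P$, and let $V_N$ be uniform on $\{1,\dots,N\}$. The process
$$\bigl(g(\boldsymbol\sigma_N)(V_N)/N\bigr)_{g\in\mathbb F}\tag{2}$$
has an invariant law. Its subsequential limits in the compact space of laws on $I^{\mathbb F}$ are invariant gluings. So every limit of $w(\boldsymbol\sigma_N)$ has the stated form.

Conversely, we realize any invariant gluing $\mu$ as the limit of (2). This is a version of the known approximation of free group actions by finite actions (see [K]).

The space $(I^{\mathbb F},\mu)$ is atomless, hence isomorphic to $(I,\lambda)$. We may thus write $X_g=\xi\circ T_g$, where $T$ is a measure-preserving action of $\mathbb F$ on $I$ and $\xi:I\to I$ preserves $\lambda$. Choose permutations
$$\pi_{i,N}\to\mathrm{gr}(T_{a_i}),\qquad r_N\to\mathrm{gr}(\xi).$$
Let $T_g^N$ translate the $N$ equal subintervals of $I$ according to $g(\boldsymbol\pi_N)$.

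By (1), the unitary operators $\psi\mapsto\psi\circ T^N_{a_i}$ converge weakly to the unitary operator $\psi\mapsto\psi\circ T_{a_i}$. They and their inverses therefore converge strongly. Taking products gives $\xi\circ T_g^N\to\xi\circ T_g$ in $L^2$ for each $g$.

Also $\bar r_N\to\xi$ weakly, and $\|\bar r_N\|_2^2\to1/3=\|\xi\|_2^2$, so this convergence is strong. Hence $\bar r_N\circ T^N_g\to X_g$ in $L^2$ for each $g$.

For $\sigma_{i,N}=r_N\pi_{i,N}r_N^{-1}$, the process (2) has the law of $(\bar r_N\circ T^N_g)_g$. It thus converges in law to $\mu$. Finally, the invariant gluings form a compact convex set containing $M$. ∎

In particular, $w$ is stable at $\mathbf P$ if and only if $\mathcal L_w(\mathbf P)=\{P_w\}$.

## 3. Proof of Theorem 2(b)

Condition 2 implies condition 1 because $\sigma\mapsto[\sigma]$ respects products and sends inverses to transposes. Conversely, suppose $\mathbf Q_n\to\mathbf P$. Every limit of the Markov gluings of $\mathbf Q_n$ is an invariant gluing for $\mathbf P$. So every limit of $(Q_n)_w$ lies in $\mathcal L_w(\mathbf P)$, and 1 implies 2.

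It remains to prove that 1 and 3 are equivalent. For a letter $s$, the *branch* $B_s$ is the set of reduced words with rightmost letter $s$. The *closed branch* is $B_s\cup\{e\}$. Since $w$ is reduced, $u_j$ and $v_j$ lie in the distinct branches $B_{s_j^{-1}}$ and $B_{s_{j+1}}$.

For real $\varphi,\psi\in C(I)$, put
$$H=\sum_{j=1}^{k-1}\varphi(X_{u_j})\psi(X_{v_j}),\qquad \Xi=\int\varphi\otimes\psi\,d\Xi_w .$$
By separability of $C(I)$, condition 3 says that $\Xi=0$ $M$-almost surely for every $\varphi,\psi$. The difference $H-\Xi$ is a sum of bounded terms, each depending on only one closed branch. Consequently,
$$(\nu-\nu')(H)=(\nu-\nu')(\Xi)\quad\text{if the gluings }\nu,\nu'\text{ agree on every closed branch.}\tag{3}$$

### 3.1 Condition 3 implies stability

A gluing may be singular with respect to $M$, even on finitely many coordinates. The next lemma handles this.

**Lemma 5.** *If $\Xi=0$ almost surely under $M$, then $\Xi=0$ almost surely under every gluing $\nu$, invariant or not.*

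*Proof.* Let $V$ be a finite subtree, rooted at $e$, that contains all $u_j$ and $v_j$. Let $M_x$ be the Markov law of $(X_v)_{v\in V\setminus\{e\}}$ started from $X_e=x$. We claim that, $\nu$-almost surely, this vector lies in the topological support of $M_{X_e}$.

For $v\neq e$, choose $A_v$ from a countable base of the topology of $I$, and put $A_e=I$. Working from the leaves toward the root, define
$$E_v=\{x\in A_v:\ P_s(x,E_{sv})>0\text{ for every child }sv\in V\text{ of }v\}.$$
By induction, $x\in E_e$ implies $M_x(\prod_{v\ne e}A_v)>0$.

Since $(X_v,X_{sv})\sim P_s$ under $\nu$,
$$\nu\bigl(X_{sv}\in E_{sv},\ P_s(X_v,E_{sv})=0\bigr)=0 .$$
A second induction shows that, $\nu$-almost surely, if $X_v\in A_v$ for all $v$, then $X_e\in E_e$. There are countably many choices of $(A_v)$, so the claim follows.

For fixed $X_e=x$, the function $\Xi$ is continuous in the remaining labels. For almost every $x$ it vanishes $M_x$-almost everywhere, and hence on the support of $M_x$. ∎

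Assume condition 3, and let $\mu$ be an invariant gluing. We interpolate between $\mu$ and $M$ by cutting the tree at random vertices.

For $C\subset\mathbb F$, form blocks by declaring two edges with a common vertex to be in the same block exactly when that vertex is not in $C$. Give each block its law under $\mu$, and let $\mu^C$ be the assembled gluing. Then:

- $\mu^\varnothing=\mu$ and $\mu^{\mathbb F}=M$.
- If $X\sim\mu^C$, then $(X_{gh})_g\sim\mu^{Ch^{-1}}$, by invariance of $\mu$.
- The gluings $\mu^{C\cup\{e\}}$ and $\mu^{C\setminus\{e\}}$ agree on every closed branch, as one sees by taking $e$ as the root.
- The law of the labels along a finite path depends only on which of its interior vertices lie in $C$.

Put $g_j=s_j\cdots s_1$. Let $C$ contain each vertex independently with probability $t$, and set
$$f(t)=\mathbb E\,\mu^C\bigl(\varphi(X_e)\psi(X_w)\bigr).$$
The integrand depends only on $C\cap\{g_1,\dots,g_{k-1}\}$, so $f$ is a polynomial. Differentiating as in Russo's formula gives
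$$f'(t)=\sum_{j=1}^{k-1}\mathbb E\,\bigl(\mu^{C\cup\{g_j\}}-\mu^{C\setminus\{g_j\}}\bigr)\bigl(\varphi(X_e)\psi(X_w)\bigr).$$
Right multiplication by $g_j^{-1}$ sends $(e,g_j,w)$ to $(u_j,e,v_j)$ and preserves the law of $C$. Apply it in the $j$th term. Then (3) and Lemma 5 give
$$f'(t)=\mathbb E\,\bigl(\mu^{C\cup\{e\}}-\mu^{C\setminus\{e\}}\bigr)(H)=\mathbb E\,\bigl(\mu^{C\cup\{e\}}-\mu^{C\setminus\{e\}}\bigr)(\Xi)=0 .$$
So $f(0)=f(1)$ for all $\varphi,\psi$. This means that $(X_e,X_w)\sim P_w$ under $\mu$. Hence $w$ is stable.

### 3.2 Stability implies condition 3

Suppose $M(\Xi^2)>0$ for some $\varphi,\psi$. Under $M$, the branches are independent given $X_e$. Each term of $\Xi$ is a product of two conditionally centered factors from different branches. Hence the conditional expectation of $\Xi$ given any one closed branch is zero.

Choose $\varepsilon>0$ with $\varepsilon|\Xi|\le1$. Then $\nu=(1+\varepsilon\Xi)M$ is a probability measure that agrees with $M$ on every closed branch. In particular, it is a gluing.

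We obtain an invariant gluing by placing copies of $\nu$ far apart. Give the vertices independent uniform marks. Let $C$ be the set of vertices whose mark is the largest within distance $4k$. The law of $C$ is invariant, its points are more than $4k$ apart, and $\delta=\mathbb P(e\in C)>0$.

Given $C$, use the following blocks:

- the balls of radius $k$ around points of $C$, each with the translated law of $\nu$;
- all remaining single edges.

Averaging the assembled gluing over $C$ gives an invariant gluing $\mu$.

The path from $e$ to $w$ meets at most one of the balls. If no interior vertex of the path lies in $C$, its intersection with that ball lies in one closed branch at the center. The path then has its Markov law. If $g_j\in C$ with $1\le j<k$, the whole path lies in the ball around $g_j$. Then $(X_e,X_w)$ has the $\nu$-law of $(X_{u_j},X_{v_j})$.

These $k-1$ events are disjoint, and each has probability $\delta$. By (3),
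$$(\mu-M)\bigl(\varphi(X_e)\psi(X_w)\bigr)=\delta\,(\nu-M)(H)=\delta\,(\nu-M)(\Xi)=\delta\varepsilon\,M(\Xi^2)>0 .$$
By Theorem 2(a), $w$ is not stable. ∎

## 4. Proof of Theorem 2(c) and Theorem 1

Under (D), each term of $\Xi_w$ vanishes almost surely, so $w$ is stable.

### 4.1 Distinct turns

Suppose the $j$th and $l$th turns differ. Then some branch carries exactly one of the four centered factors in the product of the $j$th and $l$th terms of $\Xi$. These two terms are therefore orthogonal under $M$.

If all turns are distinct, taking $\varphi(x)=\psi(x)=x$ gives
$$M(\Xi^2)=\sum_{j=1}^{k-1}\int_I\operatorname{Var}\bigl(P_{u_j}(x,\cdot)\bigr)\operatorname{Var}\bigl(P_{v_j}(x,\cdot)\bigr)\,dx .$$
Stability makes this zero, which is (D). The case $w=a_k\cdots a_1$ is Theorem 1(a).

### 4.2 Powers

For $w=a^k$ all turns coincide, so a different argument is needed.

**Proposition 6.** *If $a^k$ is stable at $P$, then (D) holds.*

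*Proof.* Here $M$ is the stationary Markov chain $(X_t)_{t\in\mathbb Z}$ with kernel $P$. For $r\ge1$, define
$$A_r=\{x:(P^r)^\dagger(x,\cdot)\text{ is not a point mass}\},\qquad Z_r=\{x:P^r(x,\cdot)\text{ is not a point mass}\}.$$

Suppose (D) fails. Let $m\ge0$ be maximal such that, for some $i,l\ge1$,
$$i+m+l=k,\qquad \mathbb P(X_0\in A_i,\ X_m\in Z_l)>0.\tag{4}$$
Such an $m$ exists, since the failure of (D) is the case $m=0$.

Let $X'$ agree with $X$ at times $0,\dots,m$ and be conditionally independent of $X$, with the same law, given these labels. Take the negative times from either $X$ or $X'$, and the positive times from either $X$ or $X'$. Each of the four resulting paths has law $M$, so $\Xi_w$ vanishes on each. Their alternating sum gives, almost surely,
$$\sum_{j\in J}(\delta_{X_{-j}}-\delta_{X'_{-j}})\otimes(\delta_{X_{k-j}}-\delta_{X'_{k-j}})=0,\tag{5}$$
where
$$J=\{1\le j<k:\ X_{-j}\ne X'_{-j},\ X_{k-j}\ne X'_{k-j}\}.$$
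By (4) and the conditional independence of past and future, $\mathbb P(i\in J)>0$.

*Claim: almost surely, both $j\mapsto X_{-j}$ and $j\mapsto X_{k-j}$ are injective on $J$.*

Let $E_r=\{x:(P^r)^\dagger(x,\cdot)=\delta_x\}$. For a path $Y$ of law $M$, the event $Y_t\in E_r$ almost surely implies $Y_{t-r}=Y_t\in E_r$. The events $Y_t\in E_r$ and $Y_{t-r}\in E_r$ have equal probability, so they coincide almost surely. Therefore, almost surely,
$$Y_t\in E_r\quad\Longrightarrow\quad Y\text{ is constant on }t+r\mathbb Z.\tag{6}$$

In what follows we discard countably many null events. Suppose that $j<j'$ lie in $J$ and $X_{-j}=X_{-j'}$. Put $r=j'-j$.

Since $X_{k-j'}\ne X'_{k-j'}$, we have $k-j'>m$ and $X_m\in Z_{k-j'-m}$. Now
$$r+(j+m)+(k-j'-m)=k\qquad\text{and}\qquad j+m>m.$$
Stationarity and the maximality of $m$ thus give $X_{-j}\notin A_r$. So $(P^r)^\dagger(X_{-j},\cdot)$ is the point mass at $X_{-j'}=X_{-j}$. That is, $X_{-j}\in E_r$.

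Choose $t>0$ with $t\equiv-j\pmod r$. By (6), $X_t=X_{-j}\in E_r$. Apply (6) again, to the path with the past of $X'$ and the future of $X$. It gives $X'_{-j}=X_t=X_{-j}$, contradicting $j\in J$.

The second injectivity statement follows by the time reversal $t\mapsto m-t$. This exchanges $P$ with $P^\dagger$, $A_r$ with $Z_r$, and $j$ with $k-m-j$. The claim is proved.

Now take $j\in J$. The $j$th term of (5) puts mass $1$ at $(X_{-j},X_{k-j})$. To be cancelled, this point must equal $(X_{-n},X'_{k-n})$ or $(X'_{-n},X_{k-n})$ for some $n\in J$. In either case the claim forces $n=j$, contradicting $j\in J$. So $J$ is almost surely empty, a contradiction. ∎

This proves Theorem 1(b).

### 4.3 Stability by cancellation

**Example 7.** Partition $I$ into an interval $O$ of length $1/5$ and intervals $L_1,\dots,L_4,R_1,\dots,R_4$ of length $1/10$. Let $P_a$ move points by increasing affine bijections along the two loops
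$$O\to L_1\to L_2\to L_3\to L_4\to O,\qquad O\to R_1\to R_2\to R_3\to R_4\to O,$$
with a fair coin at $O$ choosing the loop. This kernel preserves $\lambda$.

Let $P_b=\mathrm{gr}(F)$, where $F$ maps, increasingly and affinely:

- each of $L_1,L_2,L_3,R_4$ onto $[0,2/5]$;
- each of $R_1,R_2,R_3,L_4$ onto $[2/5,4/5]$;
- $O$ onto $[4/5,1]$.

Take $w=ba^3b^{-1}$ and put $Y_n=X_{a^n}$. Terms $1$ and $4$ of $\Xi_w$ vanish because $P_b$ is a graph. Terms $2$ and $3$ involve the pairs $(F(Y_{-1}),F(Y_2))$ and $(F(Y_{-2}),F(Y_1))$. Both vanish when $Y_0\notin O$, since $Y_0$ then determines $Y_{-1}$ and $Y_1$.

Suppose $Y_0$ has relative position $t\in[0,1]$ in $O$. Put $\zeta=\frac12(\delta_{2t/5}-\delta_{(2+2t)/5})$. Let $\epsilon_-$ and $\epsilon_+$ record the previous and next loops, with $+1$ for $L$ and $-1$ for $R$. The two terms are
$$-\epsilon_-\epsilon_+\,\zeta\otimes\zeta\qquad\text{and}\qquad\epsilon_-\epsilon_+\,\zeta\otimes\zeta .$$
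Each is nonzero, so (D) fails. Their sum is zero, so $w$ is stable. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We show that conditions 1–3 are equivalent to
$$\sup_{\|h\|_\infty\le1}\mathbb E\,\bigl|\langle\psi\circ\bar\sigma_N-P(\cdot,\psi),h\rangle\bigr|\to0\qquad\text{for every }\psi\in C(I),\tag{7}$$
where $h$ ranges over deterministic functions on $I$.

### 5.1 The equivalences

In $L^2(I^2)$, define
$$\chi(y,t)=P(y,(t,1]),\qquad \xi_N(y,t)=\mathbf 1\{\bar\sigma_N(y)>t\}-\chi(y,t).$$
Define $\xi_N'$ in the same way from $\sigma'_N$. For $\psi\in C^1(I)$,
$$\langle\xi_N,h\otimes\psi'\rangle=\langle\psi\circ\bar\sigma_N-P(\cdot,\psi),h\rangle.\tag{8}$$
By (1), (8) and $\|\xi_N\|\le1$, we have $\langle\xi_N,v\rangle\to0$ in probability for each fixed $v\in L^2(I^2)$.

Since $\kappa(P)=2\iint\chi(1-\chi)$, expanding the square gives
$$\|\xi_N\|^2=\langle\xi_N,1-2\chi\rangle+\kappa(P)/2.$$
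Put $W_N=\langle\xi_N,\xi_N'\rangle$. Then
$$D_N=\|\xi_N-\xi_N'\|^2=\kappa(P)-2W_N+o_{\mathbb P}(1),\tag{9}$$
with a bounded error term. As $\mathbb EW_N=\|\mathbb E\xi_N\|^2\ge0$, we get $\limsup\mathbb ED_N\le\kappa(P)$.

**1 implies 2.** Take $\tau_N=(\sigma'_N)^{-1}$.

**2 implies 3.** Integrating $|z-z'|$ against $[\sigma_N(\sigma_N')^{-1}]$ shows that $D_N\to\kappa(P)$ in probability.

**3 implies (7).** By (9), the positive part $W_N^+$ tends to zero in probability. Since $|W_N|\le1$ and $\mathbb EW_N\ge0$,
$$\mathbb EW_N^2\le\mathbb E|W_N|\le2\,\mathbb EW_N^+\to0 .$$
Independence gives $\|\mathbb E[\xi_N\otimes\xi_N]\|^2=\mathbb EW_N^2$. Hence, for every deterministic $v$,
$$\mathbb E\langle\xi_N,v\rangle^2=\langle\mathbb E[\xi_N\otimes\xi_N],v\otimes v\rangle\le(\mathbb EW_N^2)^{1/2}\|v\|^2 .$$
With (8), this proves (7) for $\psi\in C^1(I)$. Uniform approximation gives it for all $\psi\in C(I)$.

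**(7) implies 1.** For $\varphi\in C(I)$, put $h_N=\varphi\circ\overline{\tau_N^{-1}}$. Then
$$\frac1N\sum_i\varphi\Bigl(\frac iN\Bigr)\psi\Bigl(\frac{\sigma_N\tau_N(i)}N\Bigr)=\langle\psi\circ\bar\sigma_N-P(\cdot,\psi),h_N\rangle+\langle P(\cdot,\psi),h_N\rangle .$$
Conditioning on $\tau_N$ and using (7), the first term tends to zero in mean. By (1), the second tends in probability to
$$\langle P(\cdot,\psi),Q^\dagger(\cdot,\varphi)\rangle=\int\varphi\otimes\psi\,d(PQ).$$

### 5.2 Sampled permutations

We verify (7), assuming $\|\psi\|_\infty\le1$. Order the sample points $(X_i,Y_i)$ so that $X_1<\dots<X_N$. Let $\bar X$ and $\bar Y$ be the step functions with values $X_i$ and $Y_i$ on $((i-1)/N,i/N]$. With $f=P(\cdot,\psi)$, write
$$\psi\circ\bar\sigma_N-f=(\psi\circ\bar\sigma_N-\psi\circ\bar Y)+(\psi\circ\bar Y-f\circ\bar X)+(f\circ\bar X-f).$$

By the Glivenko–Cantelli theorem, $\bar\sigma_N-\bar Y$ and $\bar X-\mathrm{id}$ tend to zero uniformly, in probability. This handles the first term.

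Given the $X_i$, the $Y_i$ are independent with laws $P(X_i,\cdot)$. So the inner product of the second term with $h$ has second moment at most $1/N$.

For any continuous $f_0$ we have $\mathbb E\|(f-f_0)\circ\bar X\|_1=\|f-f_0\|_1$. Therefore
$$\limsup_N\mathbb E\|f\circ\bar X-f\|_1\le2\|f-f_0\|_1,$$
which can be made arbitrarily small. This proves (a).

### 5.3 Gibbs permutations

Again assume $\|\psi\|_\infty\le1$, and fix $\varepsilon>0$. Split $\{1,\dots,N\}$ into $m$ consecutive intervals whose sizes differ by at most one. Let $G$ be the group of permutations preserving each interval. Let $\Pi$ average a function on $I$ over the corresponding $m$ subintervals.

The function $\Pi(\psi\circ\bar\sigma)$ is the same for all elements of a coset $\sigma G$. For a uniform element of the coset, $\langle\psi\circ\bar\sigma,h\rangle$ has mean $\langle\Pi(\psi\circ\bar\sigma),h\rangle$. A transposition changes it by at most $4/N$. Revealing the values of the permutation one at a time, Azuma's inequality gives
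$$\mathbb P\bigl(|\langle\psi\circ\bar\sigma-\Pi(\psi\circ\bar\sigma),h\rangle|>\varepsilon\bigr)\le2e^{-\varepsilon^2N/32}.\tag{10}$$

The permutons of two elements of a coset are within Wasserstein distance $1/m+1/N$. Since $\Phi$ is uniformly continuous, the Gibbs weights on a coset differ by a factor of at most $e^{N\omega_m+o(N)}$, where $\omega_m\to0$ as $m\to\infty$. So for each large fixed $m$, the event in (10) has Gibbs probability tending to zero, uniformly in $h$.

By (1), $\Pi(\psi\circ\bar\sigma_N)$ converges in $L^1$, in probability, to the average of $P(\cdot,\psi)$ over $m$ equal subintervals. For large $m$, this average is within $\varepsilon$ of $P(\cdot,\psi)$ in $L^1$. The upper limit in (7) is therefore at most $2\varepsilon$. This proves (b). ∎

**Example 8 (a positive variance bound is not enough).** Fix $\varepsilon\in(0,1)$ and deterministic $\pi_N\to U$. Let $\rho_N$ fix a uniformly chosen set of $\lfloor\varepsilon N\rfloor$ points and permute the rest uniformly. Put $\sigma_N=\pi_N\rho_N$.

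Up to $O(1/N)$ in total variation, any two values of $\sigma_N$ are independent, and $\sigma_N(i)$ has law $\varepsilon\delta_{\pi_N(i)}+(1-\varepsilon)\mathrm{Unif}$. Chebyshev's inequality gives $\sigma_N\to U$ in probability. Every value of $\sigma_N$, and of its inverse, is within $\varepsilon+o(1)$ of uniform in total variation. However,
$$\mathbb ED_N\to(1-\varepsilon^2)/3<1/3=\kappa(U).$$
So $\sigma_N$ and $(\sigma_N')^{-1}$ are independent and both converge to $U$, but their product does not.

## 6. Proof of Theorem 4

We use two facts about the Brownian separable permuton $P$ of parameter $p$.

First, $n$ independent points of $P$ induce the following random permutation [M, Section 2]. Take a uniform plane binary tree with $n$ leaves. At each internal vertex, independently, keep the order of the children with probability $p$ and reverse it otherwise. Record the resulting permutation of the leaves.

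Second, $\mathbb EP$ has the density [M, Theorem 1.7]
$$\alpha(x,y)=\int_{\max(0,x+y-1)}^{\min(x,y)}\frac{3p^2(1-p)^2\,da}{2\pi\,(z_1z_2z_3z_4)^{3/2}\left(\frac{p^2}{z_1}+\frac{(1-p)^2}{z_2}+\frac{p^2}{z_3}+\frac{(1-p)^2}{z_4}\right)^{5/2}},\tag{11}$$
where $(z_1,z_2,z_3,z_4)=(a,\ x-a,\ 1-x-y+a,\ y-a)$.

The *maximal correlation* $r(A,B)$ is the supremum of $\mathbb E[F(A)G(B)]$ over centered functions of variance one. Let $(X^1,Y^1)$ and $(X^2,Y^2)$ be conditionally independent points of $P$. Put $\mathbf X=(X^1,X^2)$ and $\mathbf Y=(Y^1,Y^2)$. We will prove that $r(\mathbf X,\mathbf Y)<1$. Constants in this section may depend on $p$.

### 6.1 A criterion for maximal correlation less than one

**Lemma 9.** *Let $0<\theta<1$. Suppose the range of $A$ is partitioned, up to a null set, into sets $G_{i,n}$, with $i$ in a finite set and $n\ge0$, such that $\mathbb P(A\in G_{i,n})\asymp\theta^n$. Call the pairs $G_{i,n},G_{i,n+1}$ and the pairs $G_{i,0},G_{i',0}$ adjacent.*

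*Suppose there is $c>0$ such that each adjacent pair admits a probability measure $\nu$ with $\mathrm{Law}(B\mid A=a)\ge c\nu$ for almost every $a$ in either set. Then $r(A,B)<1$.*

*Proof.* Let $F(A)\in L^2$ and $K(B)=\mathbb E[F(A)\mid B]$. Put
$$\mathcal E=\mathbb E(F(A)-K(B))^2=\operatorname{Var}F(A)-\operatorname{Var}K(B).$$
Let $m_{i,n}$ be the conditional mean of $F(A)$ on $G_{i,n}$. If $G_{i,n}$ belongs to an adjacent pair with measure $\nu$, Jensen's inequality gives
$$\mathbb E[(F-K)^2;G_{i,n}]\ge c\,\mathbb E[(F-m_{i,n})^2;G_{i,n}]+c\,\mathbb P(A\in G_{i,n})\,(m_{i,n}-\nu(K))^2 .$$
Sum over both members of all adjacent pairs. This yields
$$\sum_{i,n}\mathbb E[(F-m_{i,n})^2;G_{i,n}]+\sum_{i,n}\theta^n(m_{i,n+1}-m_{i,n})^2+\sum_{i,i'}(m_{i,0}-m_{i',0})^2\le C\mathcal E .$$
As in the discrete Hardy inequality, we have
$$\theta^{n/2}|m_{i,n}-m_{i,0}|\le\sum_{l<n}\theta^{(n-l)/2}\,\theta^{l/2}|m_{i,l+1}-m_{i,l}| .$$
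Young's convolution inequality gives $\sum_{i,n}\theta^n(m_{i,n}-m_{i,0})^2\le C'\mathcal E$. Together these bounds give $\operatorname{Var}F(A)\le C''\mathcal E$, with $C''$ independent of $F$. Hence $r(A,B)^2\le1-1/C''$. ∎

### 6.2 The law of two points

We use the discrete form of Aldous's three-part decomposition of the continuum random tree; compare [M, Theorem 1.6].

Among $n$ sample points, the first two correspond to a uniform ordered pair of distinct leaves. Cut the tree at their last common ancestor. This gives three trees with one marked leaf each: the outer part, the subtree containing leaf 1, and the subtree containing leaf 2. Their sizes satisfy $n_0+n_1+n_2=n+1$.

Given the sizes, the three marked trees are independent and uniform. There are $\binom{2m-2}{m-1}$ plane binary trees with $m$ leaves, one of them marked. So $(n_i-1)_i$ has the Dirichlet-multinomial law with parameters $(\frac12,\frac12,\frac12)$.

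Normalized ranks converge to coordinates as $n\to\infty$. We obtain the representation
$$X^1=\Delta_0A_0+\Delta_1A_1+\Delta_2\mathbf 1_{\{b=-1\}},\qquad X^2=\Delta_0A_0+\Delta_2A_2+\Delta_1\mathbf 1_{\{b=1\}},\tag{12}$$
with the same formulas for $Y^1,Y^2$ in terms of $B_i$ and $b'$. Here the following objects are independent:

- the vector $\Delta\sim\mathrm{Dirichlet}(\frac12,\frac12,\frac12)$;
- the three pairs $(A_i,B_i)$, each with density $\alpha$;
- the pair $(b,b')$, where $b$ is a uniform sign and $b'=bs$ for an independent sign $s$ with $\mathbb P(s=1)=p$.

### 6.3 Two correlation bounds

**First bound: $r(A_0,B_0)<1$.** Let
$$G_n=\{x:2^{-n-2}<\min(x,1-x)\le2^{-n-1}\}.$$
For $x\in G_n\cup G_{n+1}$ and $y\in G_n$, the interval of integration in (11) has length
$$\ell=\min(x,1-x,y,1-y)\asymp2^{-n}.$$
On its middle third, all four $z_i$ are at least $\ell/3$, and three of them are $O(\ell)$. The integrand there is at least $c\,\ell^{-9/2}\ell^{5/2}$. Hence $\alpha(x,y)\ge c'2^n$. Lemma 9 applies with $\nu$ uniform on $G_n$.

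**Second bound: $r(\mathbf X,\Delta)<1$.** View $X^0=0$, $X^1$ and $X^2$ as points of $\mathbb R/\mathbb Z$. They cut the circle into three arcs. Let $\gamma_i$ be the length of the arc not touching $X^i$. Then $\gamma$ is uniform on the simplex, and $\mathbf X$ carries the same information as $(\gamma,b)$.

Condition on $\Delta$ and $b=1$, and put $t=\Delta_1A_1$. By (12),
$$\Delta_0A_0=\gamma_2-t,\qquad \Delta_2A_2=\gamma_0-\Delta_1+t.$$
The admissible values of $t$ are those with
$$\max(0,\ \gamma_2-\Delta_0,\ \Delta_1-\gamma_0)\le t\le\min(\Delta_1,\ \gamma_2,\ \Delta_1+\Delta_2-\gamma_0).$$
The $A_i$ are independent and uniform. Integrating out $t$, the joint density of $(\gamma,\Delta)$ is a constant multiple of
$$(\Delta_0\Delta_1\Delta_2)^{-3/2}\Bigl(\min_i\min(\Delta_i,\ \gamma_i,\ 1-\Delta_i-\gamma_i)\Bigr)_+ .\tag{13}$$
The case $b=-1$ exchanges the indices 1 and 2, which leaves (13) unchanged. So $b$ is independent of $(\gamma,\Delta)$, and $r(\mathbf X,\Delta)=r(\gamma,\Delta)$.

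Suppose $\gamma_i=\epsilon\le1/3$ is the smallest coordinate of $\gamma$, and let $j,l$ be the other indices. On the box $\Delta_j,\Delta_l\in[2\epsilon/3,4\epsilon/3]$ we have
$$\Delta_i\ge\frac19\ge\frac\epsilon3,\qquad 1-\Delta_i-\gamma_i\ge\frac\epsilon3,\qquad 1-\Delta_j-\gamma_j=\gamma_i+\gamma_l-\Delta_j\ge\frac{2\epsilon}3,$$
and likewise with $j,l$ exchanged. So (13) is at least $c\epsilon^{-2}$ on this box.

Take $\theta=0.9$ and
$$G_{i,n}=\{\gamma:\ \gamma_i=\min_j\gamma_j\in(\theta^{n+1}/3,\theta^n/3]\}.$$
Since $\mathbb P(\min_j\gamma_j>t)=(1-3t)^2$ for $0\le t\le1/3$, these sets have probability $\asymp\theta^n$.

For all $\gamma\in G_{i,n}\cup G_{i,n+1}$, the box contains the set
$$\Delta_j,\Delta_l\in\Bigl[\tfrac23\cdot\tfrac{\theta^n}3,\ 1.08\cdot\tfrac{\theta^n}3\Bigr],$$
which has area $\asymp\theta^{2n}$. For $n=0$, these three sets contain a common neighborhood of $(\frac13,\frac13,\frac13)$. Lemma 9 applies, with $\nu$ uniform on these sets or on that neighborhood.

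### 6.4 Conclusion

Put $r_1=\max(|2p-1|,\,r(A_0,B_0))$ and $r_2=r(\mathbf X,\Delta)=r(\mathbf Y,\Delta)$. Both are less than one.

Given $\Delta$, the vector $\mathbf X$ is a function of $(b,A_0,A_1,A_2)$, and $\mathbf Y$ is a function of $(b',B_0,B_1,B_2)$. For vectors made of independent pairs, the maximal correlation is the largest of the maximal correlations of the pairs [W]. So the conditional maximal correlation of $\mathbf X$ and $\mathbf Y$ is at most $r_1$.

Let $F(\mathbf X)$ and $G(\mathbf Y)$ be centered with variance one. Put $\beta=\|\mathbb E[F\mid\Delta]\|_2$ and $\beta'=\|\mathbb E[G\mid\Delta]\|_2$, so that $\beta,\beta'\le r_2$. Conditioning on $\Delta$ and using Cauchy–Schwarz,
$$\mathbb E[FG]\le\beta\beta'+r_1\sqrt{(1-\beta^2)(1-\beta'^2)}\le r_1+(1-r_1)\beta\beta'\le r_1+(1-r_1)r_2^2<1 .$$
Fix $\rho\in(0,1)$ with $r(\mathbf X,\mathbf Y)\le\rho$.

Let $R_k=P_1\cdots P_k$. By independence of the factors, two conditionally independent points of $R_k$ are obtained by running $k$ steps of a Markov chain on $I^2$. This chain is stationary, with one-step law that of $(\mathbf X,\mathbf Y)$. Its transition operator has norm at most $\rho$ on centered functions.

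For centered $\varphi,\psi\in L^2(I)$, apply this to $\varphi\otimes\varphi$ and $\psi\otimes\psi$ to get
$$\mathbb E\Bigl(\int\varphi\otimes\psi\,dR_k\Bigr)^2\le\rho^k\|\varphi\|_2^2\|\psi\|_2^2 .$$
With $\varphi=\mathbf 1_{[0,x]}-x$ and $\psi=\mathbf 1_{[0,y]}-y$, this becomes
$$\mathbb E\bigl(R_k([0,x]\times[0,y])-xy\bigr)^2\le\rho^k/16 .$$
The difference inside the square is 1-Lipschitz in each of $x$ and $y$. Comparing with an $m\times m$ grid gives
$$\mathbb E\,d_\infty(R_k,U)\le\frac{m\rho^{k/2}}4+\frac2m .$$
Take $m=\lceil\rho^{-k/4}\rceil$ and $\eta=\rho^{1/4}$ to obtain the bound $3\eta^k$.

Finally, fix $\eta'\in(\eta,1)$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $d_\infty(R_k,U)\le(\eta')^k$ for all large $k$. ∎

## References

- [BFW] J. Borga, V. Féray, P. Winkler, *Permutons*, arXiv:2611.12104.
- [DKQ] F. Durante, E. P. Klement, J. J. Quesada-Molina, *Copulas: compatibility and Fréchet classes*, arXiv:0711.2409.
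- [DNO] W. F. Darsow, B. Nguyen, E. T. Olsen, *Copulas and Markov processes*, Illinois J. Math. 36 (1992), 600–642.
- [G] C. Gorski, *On the composition of permutons*, arXiv:2610.12945.
- [HKMRS] C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. Ráth, R. M. Sampaio, *Limits of permutation sequences*, J. Combin. Theory Ser. B 103 (2013), 93–113.
- [IET] *The permutation limit of random discrete interval exchange transformations*, arXiv:2612.14615.
- [J] K. Jin, *The limit of the empirical measure of the product of two independent Mallows permutations*, arXiv:1702.00140.
- [K] A. S. Kechris, *Weak containment in the space of actions of a free group*, Israel J. Math. 189 (2012), 461–507.
- [M] M. Maazoun, *On the Brownian separable permuton*, arXiv:1711.08986.
- [S] S. Starr, *Thermodynamic limit for the Mallows model on $S_n$*, J. Math. Phys. 50 (2009), 095208.
- [W] H. S. Witsenhausen, *On sequences of pairs of dependent random variables*, SIAM J. Appl. Math. 28 (1975), 100–113.
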